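\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sampled wavelet sign retrieval]{Sampled sign retrieval with Poisson wavelets: the sharp density and the minimal number of wavelets}
\author{Claude}
\date{Autonomous unpublished manuscript}


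\begin{abstract}
We consider the recovery of a real-valued square-integrable signal from the magnitudes of its wavelet coefficients on the lattice $\{(\alpha^m\beta n,\alpha^m)\}_{m,n\in\Z}$, for wavelets in the span of the Poisson wavelet $P_p$ and its Hilbert transform. Alaifari, Bartolucci and Wellershoff proved uniqueness up to sign for three wavelets and $\beta\ln\alpha\le 4\pi/(1+4p)$, and asked whether fewer wavelets suffice. We show that three wavelets give uniqueness if and only if $\beta\ln\alpha\le\pi/p$, and that two wavelets give uniqueness whenever
\[
\beta\ln\big(1+\alpha^{2p}+\alpha^{2p-2p/\alpha}\big)\le 2\pi\,\frac{\alpha-1}{\alpha+1}.
\]
For $\alpha\ge5$, this condition is sharp up to an error that is exponentially small in $p$. One wavelet, in contrast, gives uniqueness on no hyperbolically separated set, however dense. The same construction shows that the Cauchy wavelet does phase retrieval in the Hardy space on no such set, which answers a second question of these authors.
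\end{abstract}

\maketitle

\section{Introduction}
The \emph{wavelet transform} of a signal $f\in L^2(\R)$ with respect to a wavelet $\phi$ is
\[
\W_\phi f(b,a):=a^{-\frac12}\int_\R f(x)\overline{\phi\Big(\frac{x-b}{a}\Big)}\dd x,\qquad b\in\R,\ a\in\R_+.
\]
In \emph{wavelet phase retrieval}, a problem motivated by audio processing \cite{MW}, only $|\W_\phi f|$ is observed and one wants to know $f$. A real-valued wavelet cannot distinguish $f$ from $\overline f$ in this way, so for such wavelets one works in the space $L^2(\R,\R)$ of real-valued signals. We say that real-valued wavelets $\phi_1,\dots,\phi_N$ \emph{do sign retrieval on} $\Lambda\subseteq\R\times\R_+$ if, for all $f,g\in L^2(\R,\R)$,
\[
|\W_{\phi_j}f|=|\W_{\phi_j}g|\ \text{ on }\Lambda\ \text{ for }j=1,\dots,N\quad\implies\quad f=\pm g.
\]
The sets of main interest are the \emph{hyperbolic lattices}
\[
\Lambda(\beta,\alpha):=\{(\alpha^m\beta n,\alpha^m)\}_{m,n\in\Z},\qquad\alpha>1,\ \beta>0,
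\]
which have $1/(\beta\ln\alpha)$ points per unit of hyperbolic area. We fix $p>0$ and take our wavelets from the family
\[
\mathcal P_p:=\operatorname{span}_\R\{P_p,\Hil P_p\}\setminus\{0\},\qquad \widehat P_p(\xi):=(2\pi)^{p+1/2}|\xi|^pe^{-2\pi|\xi|},
\]
where $P_p$ is the \emph{Poisson wavelet} of order $p$ and $\Hil$ is the Hilbert transform.

\subsection{Prior work: sampled sign retrieval with three wavelets}
The uniqueness results in \cite{ADGT,ABWband} require the wavelet or the signal to be bandlimited. Alaifari, Bartolucci and Wellershoff removed this assumption. The main theorem of \cite{ABW} states that three pairwise linearly independent wavelets in $\mathcal P_p$ do sign retrieval on $\Lambda(\beta,\alpha)$ if
\begin{equation}\label{eq:old}
\beta\ln\alpha\le\frac{4\pi}{1+4p}=\frac{\pi}{p+1/4}.
\end{equation}
To our knowledge, this is the best result available for the problem. Two questions are left open in \cite{ABW}. The first is whether one or two wavelets in $\mathcal P_p$ can be enough. The second is whether there is a hyperbolic lattice on which the magnitudes of the Cauchy wavelet transform determine every function in the Hardy space up to a constant phase.

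\subsection{Our contribution: sharp density and two wavelets}
We replace \eqref{eq:old} by the exact condition, lower the number of wavelets to its minimum, and answer both questions.

\emph{Three wavelets.} Three or more pairwise linearly independent wavelets in $\mathcal P_p$ do sign retrieval on $\Lambda(\beta,\alpha)$ if and only if $\beta\ln\alpha\le\pi/p$ (Theorem~\ref{thm:three}).

\emph{Two wavelets.} Any two linearly independent wavelets in $\mathcal P_p$ do sign retrieval on $\Lambda(\beta,\alpha)$ if
\begin{equation}\label{eq:two}
\beta\ln\big(1+\alpha^{2p}+\alpha^{2p-2p/\alpha}\big)\le 2\pi\,\frac{\alpha-1}{\alpha+1}.
\end{equation}
They also do so for any given $\beta$ once $\alpha$ is close enough to $1$ (Theorem~\ref{thm:two}). For fixed $p$ and large $\alpha$, condition \eqref{eq:two} is weaker than \eqref{eq:old}. The factor $(\alpha-1)/(\alpha+1)$ belongs to the problem: for $\alpha\ge5$ and the pair $P_p,\Hil P_p$, Theorem~\ref{thm:twosharp} gives counterexamples that match \eqref{eq:two} up to an error exponentially small in $p$.

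\emph{One wavelet.} No single wavelet in $\mathcal P_p$ does sign retrieval on a set that is separated in the hyperbolic metric, and the Cauchy wavelet does not do phase retrieval on any such set (Theorem~\ref{thm:one}). This covers all hyperbolic lattices.

These results determine the cost of losing the signs. By \cite{ABW}, the wavelets $P_p,\Hil P_p$ generate a frame on $\Lambda(\beta,\alpha)$ exactly when $\beta\ln\alpha<2\pi/p$, so the critical rate for signed measurements is $p/\pi$ real samples per unit area. Condition \eqref{eq:old} asks for $3+3/(4p)$ times this rate. We show that the infimum of the possible factors is $2$, for every $p$ (Corollary~\ref{cor:rate}).

\subsection{Other related literature}
Mallat and Waldspurger \cite{MW} proved uniqueness for the Cauchy wavelet when the magnitudes are known on whole horizontal lines. F\"uhr \cite{Fuhr} recently showed that there are wavelets whose unsampled transform does phase retrieval in the complex space $L^2(\R)$.

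For the short-time Fourier transform, a single window does not do phase retrieval on any lattice \cite{AW,GL}, whereas four suitable windows do on dense lattices \cite{GLR}. Sun and Zhou \cite{SZ} found the optimal density in the latter result, and Theorem~\ref{thm:three} is a wavelet counterpart of their theorem. De Dios Pont, Greilhuber, Liehr and Taylor \cite{DGLT} showed that the Gaussian window alone does phase retrieval on a suitable separated set. Theorem~\ref{thm:one} shows that the analogous statement for the Cauchy wavelet is false.

We use several ideas from other works. Passing to $f+g$ and $f-g$ is standard \cite{BCE}, and the idea of multiplying the two associated holomorphic functions is taken from \cite{ABW}. The infinite product in the proof of Theorem~\ref{thm:three} is essentially that of Seip \cite{Seip}. In Proposition~\ref{prop:phases}, the building blocks are modelled on Jones' interpolation formula \cite{Jones}. Moving tangentially to the level sets of a convex function, so as to lose only at second order, is a device known from Nadirashvili's construction of minimal surfaces \cite{Nad}.

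\subsection*{Notation}
We write $\R_+=(0,\infty)$, and $\D$ is the open unit disk. A point $(b,a)\in\R\times\R_+$ is identified with the point $b+ia$ of the upper half-plane $\C^+$, where we also use the coordinates $z=x+iy$. The Fourier transform is $\widehat f(\xi)=\int_\R f(x)e^{-2\pi ix\xi}\dd x$, and $\Hil$ is the Fourier multiplier $-i\operatorname{sgn}\xi$. A subset of $\C^+$ or $\D$ is \emph{separated} if the hyperbolic distances between its distinct points have a positive lower bound. Constants $C$ may change from line to line.

\section{Preliminaries}

\subsection{Weighted Bergman spaces}
Let $\B$ be the space of holomorphic functions $F$ on $\C^+$ with
\[
\int_{\C^+}|F(x+iy)|^2y^{2p-1}\dd x\dd y<\infty.
\]
This is the space $B_{2p+1}(\C^+)$ of \cite{ABW}. By direct integration, a holomorphic function $F$ belongs to $\B$ if
\begin{equation}\label{eq:member}
|F(z)|\le Cy^{-\varepsilon}|z+i|^{-p-1}\qquad\text{for some }0\le\varepsilon<p.
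\end{equation}
We use the Paley--Wiener theorem for $\B$ in the following form.

\begin{thm}[see \cite{DGM}]\label{thm:PW}
The formula $F(z)=\int_0^\infty\xi^ph(\xi)e^{2\pi i\xi z}\dd\xi$ defines a linear bijection $h\mapsto F$ from $L^2(\R_+)$ onto $\B$.
\end{thm}

\begin{prop}\label{prop:product}
Let $H_1,H_2\in\B$ and $H=H_1H_2$.
\begin{itemize}
\item[(i)] As $\eta\to0^+$, we have $\sup_{y\ge\eta}\int_\R|H(x+iy)|\dd x=o(\eta^{-2p})$. The supremum is finite for every $\eta>0$.
\item[(ii)] There is $q\in L^\infty(\R_+)$ with $H(z)=\int_0^\infty\xi^{2p}q(\xi)e^{2\pi i\xi z}\dd\xi$. In particular, $|H(z)|\le Cy^{-2p-1}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $h_j$ correspond to $H_j$ under Theorem~\ref{thm:PW}. For $y\ge\eta$, Plancherel's theorem gives
\[
\eta^{2p}\int_\R|H_j(x+iy)|^2\dd x\le\int_0^\infty(\eta\xi)^{2p}e^{-4\pi\eta\xi}|h_j(\xi)|^2\dd\xi.
\]
The right-hand side tends to $0$ by dominated convergence, so (i) follows from the Cauchy--Schwarz inequality. The formula in (ii) holds with
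\[
q(\xi)=\xi^{-2p}\int_0^\xi t^p(\xi-t)^ph_1(t)h_2(\xi-t)\dd t,
\]
and $|q|\le\|h_1\|_2\|h_2\|_2$.
\end{proof}

\subsection{Cauchy and Poisson wavelets}
The \emph{Cauchy wavelet} is $\psi_p:=\frac12(P_p+i\Hil P_p)$, so that $\widehat\psi_p=\widehat P_p\mathbf 1_{\R_+}$. For $f\in L^2(\R)$, Plancherel's theorem gives
\begin{equation}\label{eq:cauchy}
\W_{\psi_p}f(b,a)=a^{p+\frac12}F(b+ia),\qquad F(z):=(2\pi)^{p+\frac12}\int_0^\infty\xi^p\widehat f(\xi)e^{2\pi i\xi z}\dd\xi.
\end{equation}
Let $\mathcal H_+(\R)$ be the Hardy space of all $f\in L^2(\R)$ with $\widehat f=0$ on $(-\infty,0)$. By Theorem~\ref{thm:PW}, the map $f\mapsto F$ is a complex-linear bijection $\mathcal H_+(\R)\to\B$. It is also a real-linear bijection $L^2(\R,\R)\to\B$.

Every element of $\mathcal P_p$ has the form
\[
\phi_c:=(\Re c)P_p+(\Im c)\Hil P_p,\qquad c\in\C\setminus\{0\}.
\]
Since $2\W_{\psi_p}f=\W_{P_p}f-i\W_{\Hil P_p}f$, we have
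\begin{equation}\label{eq:poisson}
\W_{\phi_c}f(b,a)=2a^{p+\frac12}\Re\big(cF(b+ia)\big),\qquad f\in L^2(\R,\R).
\end{equation}
Positive factors do not affect sign retrieval, so we always take $|c|=1$. Then $\phi_{c_1}$ and $\phi_{c_2}$ are linearly independent if and only if $c_1^2\ne c_2^2$.

\begin{prop}\label{prop:reduction}
The wavelets $\phi_{c_1},\dots,\phi_{c_N}$ fail to do sign retrieval on $\Lambda$ if and only if there are nonzero $H_1,H_2\in\B$ with
\begin{equation}\label{eq:fail}
\Re(c_jH_1)\Re(c_jH_2)=0\quad\text{on }\Lambda,\qquad j=1,\dots,N.
\end{equation}
If $N\ge2$, then \eqref{eq:fail} implies $\Re\big((c_1^2-c_2^2)H_1H_2\big)=0$ on $\Lambda$. If three of the wavelets are pairwise linearly independent, then \eqref{eq:fail} implies $H_1H_2=0$ on $\Lambda$.
\end{prop}

\begin{proof}
The first claim follows from \eqref{eq:poisson} by letting $H_1$ and $H_2$ correspond to $f+g$ and $f-g$. For $|c|=1$,
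\[
2\Re(cH_1)\Re(cH_2)=\Re(c^2H_1H_2)+\Re(H_1\overline{H_2}).
\]
Thus \eqref{eq:fail} implies that, at each point of $\Lambda$, the number $\Re(c_j^2H_1H_2)$ does not depend on $j$. This is the second claim. At a point of $\Lambda$ where $H_1H_2\ne0$, it forces all the $c_j^2$ to lie on one line. A line meets the unit circle at most twice, which gives the third claim.
\end{proof}

\subsection{Prescribing arguments on separated sets}
The next proposition is the source of our counterexamples for one wavelet. It is essential that $\varepsilon$ can be arbitrarily small, regardless of the density of the sequence.

\begin{prop}\label{prop:phases}
Let $(z_n)_{n\ge1}$ be a separated sequence of distinct points in $\D$, let $\omega_n\in\R$, and let $\varepsilon>0$. For each of the following two properties, there are holomorphic functions $g_1,g_2$ on $\D$ that have this property and satisfy
\begin{equation}\label{eq:growth}
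|e^{g_1(z)}|+|e^{g_2(z)}|=O\big((1-|z|)^{-\varepsilon}\big),\qquad z\in\D.
\end{equation}
\begin{itemize}
\item[(a)] For every $n$, at least one of $\Im g_1(z_n)$ and $\Im g_2(z_n)$ lies in $\omega_n+2\pi\Z$.
\item[(b)] For every $n$, the difference $\Im g_1(z_n)-\Im g_2(z_n)$ lies in $\omega_n+2\pi\Z$.
\end{itemize}
\end{prop}

\begin{proof}
In this proof, $C$ depends only on the separation constant. Order the points so that $|z_1|\le|z_2|\le\cdots$, and put
\[
d_n:=1-|z_n|^2,\qquad e_n(z):=\frac{d_n}{|1-\overline{z_n}z|}\le2.
\]

\emph{Step 1: two sums.} For $\ell\ge0$, consider the points with $2^{-\ell-1}<d_n\le2^{-\ell}$. By separation, a sector of opening $2^{-\ell}$ contains at most $C$ of them. Moreover, $|1-\overline{z_n}z|$ is comparable to $d_n+(1-|z|)+\vartheta$, where $\vartheta\in[0,\pi]$ is the angle between $z_n$ and $z$. Hence
\[
\sum_{n:\ 2^{-\ell-1}<d_n\le2^{-\ell}}e_n(z)^2\le C\sum_{k\ge1}\frac{4^{-\ell}}{(1-|z|+k2^{-\ell})^2}\le C\frac{2^{-\ell}}{1-|z|+2^{-\ell}}.
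\]
Summing over $\ell$, we obtain for all $z\in\D$
\begin{equation}\label{eq:sums}
\sum_{n\ge1}e_n(z)^2\le C\ln\frac{e}{1-|z|},\qquad \sum_{k\le n}\frac{e_k(z)^2}{d_k}\le\frac{C}{d_n}.
\end{equation}

\emph{Step 2: building blocks.} Let $b_k(z)=(z-z_k)/(1-\overline{z_k}z)$ and $B_n=\prod_{k<n}b_k$. We have $|b_k'|=e_k^2/d_k$ and $1-|b_k(z_n)|^2=d_ne_k(z_n)^2/d_k$. Therefore, \eqref{eq:sums} yields
\[
|B_n'|\le C/d_n\ \text{ on }\D,\qquad \sum_{k<n}\big(1-|b_k(z_n)|^2\big)\le C.
\]
By separation, $|b_k(z_n)|\ge1/C$ for $k<n$, so the second bound implies $|B_n(z_n)|\ge1/C$. Define
\[
K_n(z):=i\,\frac{B_n(z)}{B_n(z_n)}\Big(\frac{d_n}{1-\overline{z_n}z}\Big)^3.
\]
Then
\begin{equation}\label{eq:blocks}
K_n(z_n)=i,\qquad K_n(z_k)=0\ \ (k<n),\qquad |K_n|\le Ce_n^3,\qquad |K_n'|\le Ce_n^2/d_n.
\end{equation}

\emph{Step 3: the construction.} Let $R>0$, to be chosen at the end, and consider the function
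\[
\Phi(X):=R\ln\big(e^{X_1/R}+e^{X_2/R}\big)\ge\max(X_1,X_2),\qquad X\in\R^2.
\]
Its gradient has positive entries with sum $1$, and is Lipschitz with constant $1/R$.

We choose vectors $v_n\in\R^2$ with $|v_n|\le2\pi$ recursively. Write
\[
G_n:=\sum_{k\le n}v_kK_k\colon\D\to\C^2,\qquad U_n:=\Re G_n,\qquad G_0:=0.
\]
Given $G_{n-1}$, let $(\theta_1,\theta_2):=\nabla\Phi(U_{n-1}(z_n))$ and
\[
v_n:=t_n(\theta_2,-\theta_1),\qquad t_n\in[-2\pi,2\pi].
\]
Then $\Im G_n(z_n)=\Im G_{n-1}(z_n)+t_n(\theta_2,-\theta_1)$. In case (a), we use $\max(\theta_1,\theta_2)\ge1/2$ to choose $t_n$ so that one entry of $\Im G_n(z_n)$ lies in $\omega_n+2\pi\Z$. In case (b), we use $\theta_1+\theta_2=1$ to choose $t_n$ so that the first entry minus the second lies in $\omega_n+2\pi\Z$.

By \eqref{eq:sums} at $z=0$, we have $\sum d_n^2<\infty$. Since $e_n(z)\le d_n/(1-|z|)$, the sequence $G_n$ converges locally uniformly to a holomorphic map $(g_1,g_2)$. By \eqref{eq:blocks}, this map takes the value $G_n(z_n)$ at $z_n$. It therefore has property (a) or (b), respectively.

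\emph{Step 4: growth.} By \eqref{eq:sums} and \eqref{eq:blocks}, both $|G_{n-1}'|$ and $|G_n'|$ are at most $C/d_n$ on all of $\D$. Since $K_n(z_n)=i$, the maps $U_{n-1}$ and $U_n$ take the same value $Y_n$ at $z_n$. Consequently, both $U_{n-1}(z)$ and $U_n(z)$ lie within distance
\[
C\,\frac{|z-z_n|}{d_n}\le C\,\frac{|1-\overline{z_n}z|}{d_n}=\frac{C}{e_n(z)}
\]
of $Y_n$. By construction, $v_n$ is orthogonal to $\nabla\Phi(Y_n)$. The mean value theorem thus gives a point $X$ on the segment from $U_{n-1}(z)$ to $U_n(z)$ with
\begin{align*}
\Phi(U_n(z))-\Phi(U_{n-1}(z))&=\big\langle\nabla\Phi(X)-\nabla\Phi(Y_n),v_n\big\rangle\Re K_n(z)\\
&\le\frac{C}{R\,e_n(z)}\,e_n(z)^3=\frac CR\,e_n(z)^2.
\end{align*}
We sum over $n$ and use \eqref{eq:sums} to find
\[
\max\big(\Re g_1(z),\Re g_2(z)\big)\le R\ln2+\frac CR\ln\frac e{1-|z|}.
\]
The constant $C$ does not depend on $R$, so the choice $R=C/\varepsilon$ proves \eqref{eq:growth}.
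\end{proof}

\section{Main Results: Sign Retrieval with Three, Two and One Wavelets}
We decrease the number of wavelets step by step.

\subsection{Sign retrieval with three wavelets}

\begin{thm}\label{thm:three}
Let $p>0$, $\alpha>1$ and $\beta>0$. If $\beta\ln\alpha\le\pi/p$, then any three pairwise linearly independent wavelets in $\mathcal P_p$ do sign retrieval on $\Lambda(\beta,\alpha)$. If $\beta\ln\alpha>\pi/p$, then no collection of wavelets in $\mathcal P_p$ does.
\end{thm}

\begin{proof}
Put $\tau:=2\pi/(\beta\ln\alpha)$, and suppose first that $\tau\ge2p$. By Proposition~\ref{prop:reduction}, it suffices to show that a product $H=H_1H_2$ of elements of $\B$ which vanishes on $\Lambda(\beta,\alpha)$ is zero.

Let $M\in\N$ and $\eta:=\alpha^{-M}$. By Proposition~\ref{prop:product}(i), $H$ belongs to the Hardy space $H^1$ of the half-plane $\{y>\eta\}$. Define
\[
w_m(z):=e^{2\pi i\alpha^m(z-i\eta)/\beta},\qquad r_m:=e^{-2\pi(1-\alpha^{m-M})/\beta},\qquad \Theta:=\prod_{m=0}^{M-1}\frac{r_m-w_m}{1-r_mw_m}.
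\]
The function $\Theta$ is inner in $\{y>\eta\}$. Its zeros are simple and lie at the points $\alpha^{-m}(\beta n+i)$ with $0\le m<M$ and $n\in\Z$. It extends holomorphically across the boundary line and has a nonzero limit as $y\to\infty$, so it is a Blaschke product. Hence $H/\Theta$ lies in $H^1$ and has the same norm as $H$ (see \cite[Chapter~II]{Garnett}). Representing $H/\Theta$ as a Poisson integral, we get
\[
|H(z)|\le|\Theta(z)|\int_\R|H(t+i\eta)|\dd t,\qquad y\ge2.
\]
For $y\ge2$, the $m$th factor of $\Theta(z)$ has modulus at most
\[
r_m+|w_m(z)|\le r_m\big(1+e^{-2\pi\alpha^m/\beta}\big).
\]
Thus $|\Theta(z)|\le C\prod_mr_m\le Ce^{-2\pi M/\beta}=C\eta^\tau$, with $C$ independent of $M$. Proposition~\ref{prop:product}(i) now gives $|H(z)|=o(\eta^{\tau-2p})$ as $M\to\infty$. So $H$ vanishes for $y\ge2$, and hence everywhere.

Suppose next that $\tau<2p$. Put $r:=e^{-2\pi/\beta}=\alpha^{-\tau}$ and
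\[
b(z):=\frac{r-e^{2\pi iz/\beta}}{1-re^{2\pi iz/\beta}},\qquad \sigma(z):=\prod_{m\ge0}\big(-b(\alpha^{-2m}z)\big)\prod_{m\ge1}\frac{b(\alpha^{2m}z)}{r}.
\]
On $\C^+$ we have $|b|\le1$, $b(z)=-1+O(|z|)$ and $b(z)=r+O(e^{-2\pi y/\beta})$. The products therefore converge locally uniformly, $\sigma$ is bounded for $y\ge1$, and its zero set is $\Lambda(\beta,\alpha^2)$. Since $\sigma(\alpha^2z)=-r\sigma(z)$, the function $y^{\tau/2}|\sigma(z)|$ is invariant under $z\mapsto\alpha^2z$, and so it is bounded on $\C^+$. By \eqref{eq:member}, the nonzero functions
\[
H_1(z):=\sigma(z)(z+i)^{-p-1},\qquad H_2(z):=H_1(\alpha z)
\]
belong to $\B$. One of them vanishes at each point of $\Lambda(\beta,\alpha)$, so \eqref{eq:fail} holds for every choice of the $c_j$.
\end{proof}

\subsection{Sign retrieval with two wavelets}
In this subsection, we write
\[
\kappa:=\frac{\alpha-1}{\alpha+1},\qquad\gamma:=\frac\pi\beta,\qquad\nu:=\frac{\pi\kappa}{\beta\ln\alpha},\qquad\rho(t):=t^pe^{-\gamma t}\quad(t>0).
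\]
Note that $1+\kappa=\alpha(1-\kappa)$ and $e^{\gamma\kappa}=\alpha^\nu$.

\begin{thm}\label{thm:two}
Let $p>0$ and $\beta>0$. Any two linearly independent wavelets in $\mathcal P_p$ do sign retrieval on $\Lambda(\beta,\alpha)$ in each of the following cases:
\begin{itemize}
\item[(i)] $\alpha>1$ and $\beta\ln\big(1+\alpha^{2p}+\alpha^{2p-2p/\alpha}\big)\le2\pi(\alpha-1)/(\alpha+1)$;
\item[(ii)] $1<\alpha<\alpha_0$, where $\alpha_0>1$ depends only on $p$ and $\beta$.
\end{itemize}
\end{thm}

\begin{proof}
If sign retrieval fails, then Proposition~\ref{prop:reduction} gives a nonzero function $H=(c_1^2-c_2^2)H_1H_2$, with $H_1,H_2\in\B$, whose real part vanishes on $\Lambda(\beta,\alpha)$. We show that this is impossible.

\emph{Case} (i). Put $E:=e^{2\gamma\kappa}$. The hypothesis reads $E\ge1+\alpha^{2p}+\alpha^{2p-2p/\alpha}$. It implies $E>\alpha^{2p}$, and hence
\begin{equation}\label{eq:contraction}
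\mu:=\alpha^{2p}\,\frac{1+E^{-1/\alpha}}{E-1}<1.
\end{equation}
After rescaling the variable in Proposition~\ref{prop:product}(ii), we have
\[
H(z)=\int_0^\infty t^{2p}q(t)e^{2i\gamma tz}\dd t
\]
with $q$ bounded. Set $q(-t):=\overline{q(t)}$. For all $m,n\in\Z$,
\[
0=2\Re H\big(\alpha^{-m}(\beta n+i)\big)=\alpha^{m(2p+1)}\int_\R q(\alpha^mt)\rho(|t|)^2e^{2\pi int}\dd t.
\]
The periodization of the integrable function $q(\alpha^mt)\rho(|t|)^2$ thus has vanishing Fourier coefficients. That is,
\begin{equation}\label{eq:alias}
\sum_{k\in\Z}q\big(\alpha^m(t+k)\big)\rho(|t+k|)^2=0\qquad\text{for all }m\in\Z\text{ and a.e. }t\in\R.
\end{equation}

We now choose a weight for which the term $k=0$ dominates. Let $J:=[\frac1{2\alpha},\frac12)$ and $w_0(t):=\rho(t)e^{-\gamma\kappa t}$. Let $w$ be the function on $\R_+$ with $w=w_0$ on $J$ and $w(\alpha t)=w(t)$ for all $t$. It is bounded above and away from zero. For $t\ge1/2$,
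\[
\frac{w_0(t/\alpha)}{w_0(t)}=\alpha^{-p}e^{2\gamma\kappa t}\ge\alpha^{-p}E^{1/2}\ge1.
\]
If $r\ge1/2$, then $w(r)=w_0(\alpha^{-j}r)$ for the integer $j\ge1$ with $\alpha^{-j}r\in J$. Applying the last inequality $j-1$ times gives
\begin{equation}\label{eq:weight}
w(r)\ge w_0(r/\alpha)=\alpha^{-p}\rho(r)e^{\gamma\kappa r},\qquad r\ge1/2.
\end{equation}

Let $Q<\infty$ be the essential supremum of the even function $|q(t)|w(|t|)^2$. For $t\in J$ and $k\ne0$, we have $|t+k|\ge1/2$. So \eqref{eq:alias} and \eqref{eq:weight} show that, for all $m$ and a.e.\ $t\in J$,
\begin{align*}
|q(\alpha^mt)|\,w(\alpha^mt)^2&\le E^{-t}\sum_{k\ne0}Q\,\frac{\rho(|t+k|)^2}{w(|t+k|)^2}\le Q\alpha^{2p}\sum_{k\ne0}E^{-t-|t+k|}\\
&=Q\alpha^{2p}\,\frac{1+E^{-2t}}{E-1}\le\mu Q.
\end{align*}
The intervals $\alpha^mJ$ cover $\R_+$, so $Q\le\mu Q$. By \eqref{eq:contraction}, $Q=0$. Hence $H=0$, a contradiction.

\emph{Case} (ii). Suppose that sign retrieval fails for some pair of wavelets along a sequence $\alpha_k\to1$, and put $s:=2p+1$. Take the real parts of the corresponding functions $H$. By Proposition~\ref{prop:product}(ii) they are $O(y^{-s})$, and they are nonzero because $H$ is not constant. After normalizing, we obtain harmonic functions $u_k$ that vanish on $\Lambda(\beta,\alpha_k)$ and satisfy $\sup y^s|u_k|=1$.

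Choose points $x_k+iy_k$ at which $y^s|u_k|\ge1/2$. A subsequence of the functions $v_k(z):=y_k^su_k(x_k+y_kz)$ converges locally uniformly to a harmonic function $v$ with $|v|\le y^{-s}$ and $|v(i)|\ge1/2$. In particular, $v$ is not constant. Write $v=\Re V$ with $V$ holomorphic. The interior gradient estimate gives $|V'|\le Cy^{-s-1}$.

Fix $y>0$ and choose $\eta_k\in\alpha_k^{\Z}/y_k$ with $\eta_k\to y$. Then $v_k$ vanishes on $\xi_k+\beta\eta_k\Z+i\eta_k$ for some $\xi_k\in[0,\beta\eta_k]$. If $\xi(y)$ is a limit point of $(\xi_k)$, then
\[
v\big(\xi(y)+\beta ny+iy\big)=0,\qquad n\in\Z.
\]
Apart from countably many critical points, the zero set of $v$ is covered by countably many compact real-analytic arcs. One of them, say $t\mapsto X(t)+iY(t)$, contains infinitely many of the uncountably many points $\xi(y)+iy$. Thus $Y$ is not constant and, by analyticity in $t$,
\[
v\big(X(t)+\beta nY(t)+iY(t)\big)=0\qquad\text{for all }t\text{ and all }n\in\Z.
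\]
Shorten the arc so that $Y$ is strictly monotone with range $[a_0,a_1]$, where $a_0<a_1\le1.1\,a_0$. For $x\in\R$, the continuous function $t\mapsto(x-X(t))/(\beta Y(t))$ takes $N(x)\ge|x|/C-C$ distinct integer values. Hence $y\mapsto v(x+iy)$ has at least $N(x)$ zeros in $[a_0,a_1]$.

This function has the holomorphic extension $\zeta\mapsto\frac12\big(V(x+i\zeta)+\overline{V(x+i\bar\zeta)}\big)$, which is bounded on the disk $|\zeta-a_0|\le a_0/2$ uniformly in $x$. Dividing out $N(x)$ zeros and applying the maximum principle, we obtain
\[
|v(x+iy)|\le C\Big(\frac{0.1\,a_0}{0.4\,a_0}\Big)^{N(x)}\le Ce^{-|x|/C},\qquad a_0\le y\le a_1.
\]
The gradient estimate now gives $|V'(x+ia)|\le Ce^{-|x|/C}$ for $a=(a_0+a_1)/2$, so that
\[
\int_\R\frac{\ln|V'(x+ia)|}{1+x^2}\dd x=-\infty.
\]
Since $V'$ is bounded and holomorphic on $\{y\ge a\}$, it vanishes identically \cite[Chapter~II]{Garnett}. This contradicts the fact that $v$ is not constant.
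\end{proof}

\begin{ex}
For $p=1$ and $\alpha=2$, condition (i) reads $\beta\le2\pi/(3\ln7)=1.07\ldots$. So $P_1$ and $\Hil P_1$ do sign retrieval on the standard dyadic lattice $\{(2^mn,2^m)\}_{m,n\in\Z}$.
\end{ex}

Condition (i) can be written as $\alpha^{2\nu}\ge1+\alpha^{2p}+\alpha^{2p-2p/\alpha}$. Since $e^x\ge1+x$, it is satisfied whenever
\begin{equation}\label{eq:nu}
\nu\ge p+\frac{\alpha^{-2p/\alpha}}{\ln\alpha}.
\end{equation}
The next theorem shows that, for fixed $\alpha\ge5$, the transition takes place at $\nu=p$ up to an error exponentially small in $p$.

\begin{thm}\label{thm:twosharp}
Let $\alpha\ge5$, $p\ge6$ and $\beta>0$. If $\nu\le p-2\alpha^{1-p/3}$, then $P_p$ and $\Hil P_p$ do not do sign retrieval on $\Lambda(\beta,\alpha)$.
\end{thm}

\begin{proof}
If $\nu<\kappa p$, then $\beta\ln\alpha>\pi/p$ and Theorem~\ref{thm:three} applies. We may therefore assume that
\[
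\tfrac23p\le\kappa p\le\nu\le p-2\delta,\qquad\text{where }\delta:=\alpha^{1-p/3}\le\tfrac15.
\]
We construct a nonzero $h\in L^2(\R_+)$ such that the function $H(z):=\int_0^\infty t^ph(t)e^{i\gamma tz}\dd t$, which lies in $\B$, satisfies
\begin{equation}\label{eq:alternate}
i^{-n}H\big(\alpha^{-m}(\beta n+i)\big)\in\R,\qquad m,n\in\Z.
\end{equation}
Then $\Re H\cdot\Im H=0$ on the lattice, so \eqref{eq:fail} holds with $H_1=H$, $H_2=iH$, $c_1=1$ and $c_2=i$.

\emph{Step 1: a linear equation for $h$.} The left-hand side of \eqref{eq:alternate} equals
\[
\alpha^{m(p+1)}\int_0^\infty\rho(t)h(\alpha^mt)e^{i\pi n(t-1/2)}\dd t.
\]
We fold this integral onto $I:=[\frac12,\frac32)$. For $t\in I+\ell$ and $\zeta\in\C$, put
\[
\chi(t):=t-\ell,\quad S_t\zeta:=\zeta\quad(\ell\text{ even}),\qquad\quad\chi(t):=\ell+2-t,\quad S_t\zeta:=-\overline\zeta\quad(\ell\text{ odd}).
\]
Up to endpoints, $\chi$ maps each $I+\ell$ isometrically onto $I$, and
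\[
\Im\big(\zeta e^{i\pi n(t-1/2)}\big)=\Im\big((S_t\zeta)e^{i\pi n(\chi(t)-1/2)}\big).
\]
Let $\Omega:=\bigcup_{m\in\Z}\alpha^mI$, which is a disjoint union. Define a real-linear operator $T$ by $Th=0$ outside $\Omega$ and
\[
Th(\alpha^ms):=\frac1{\rho(s)}\sum_{t\in\R_+\setminus I,\ \chi(t)=s}\rho(t)\,S_th(\alpha^mt),\qquad s\in I,\ m\in\Z.
\]
The imaginary part of the integral above is then
\[
\Im\int_I\rho(s)\,(h+Th)(\alpha^ms)\,e^{i\pi n(s-1/2)}\dd s.
\]
So it suffices to find $h\ne0$ with $h+Th=0$ on $\Omega$.

\emph{Step 2: $T$ is bounded.} Let $L:=[\frac12,\frac\alpha2)$. Define $W$ on $\R_+$ by $W(s):=\rho(s)e^{\gamma\kappa s}$ for $s\in L$ and $W(\alpha t)=W(t)$. We give $L^2(\R_+)$ the equivalent norm $\|h\|_W:=\|Wh\|_2$.

Split $T=\sum_{j\in\Z}T_j$, where $T_j$ contains the terms with $t\in\alpha^jL$. There are at most $N_j$ such terms, with $N_j:=1$ for $j<0$ and $N_j:=\alpha^{j+1}$ for $j\ge0$. By the Cauchy--Schwarz inequality,
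\begin{align}
\|T_jh\|_W^2&\le N_j\sum_{m\in\Z}\alpha^m\int_{\alpha^jL}e^{2\gamma\kappa\chi(t)}\rho(t)^2|h(\alpha^mt)|^2\dd t\notag\\
&\le N_j\sup_{s\in L}A_j(s)^2\,\|h\|_W^2,\label{eq:Tj}
\end{align}
where
\[
A_j(s):=\frac{e^{\gamma\kappa\chi(\alpha^js)}\rho(\alpha^js)}{W(s)}=\alpha^{jp}e^{\gamma D_j(s)},\qquad D_j(s):=(1-\kappa-\alpha^j)s+\kappa\chi(\alpha^js).
\]
The numbers $N_j^{1/2}\sup_LA_j$ decay at least geometrically as $j\to\pm\infty$. Hence $T\colon L^2(\R_+)\to L^2(\Omega)$ is bounded.

\emph{Step 3: $T$ is a contraction on $L^2(\Omega)$.} For $h\in L^2(\Omega)$, we have $T_0h=0$, and the supremum in \eqref{eq:Tj} may be restricted to $s\in I$. Let $s\in I$ and $k\ge1$. Since $\chi(\alpha^{-k}s)=1-\alpha^{-k}s$ and $1-\alpha^{1-k}\le(k-1)(1-\alpha^{-1})$,
\[
D_{-k}(s)=\kappa+(1-\kappa)(1-\alpha^{1-k})s\le\kappa+\frac{3\kappa}{\alpha}(k-1).
\]
As $3\nu/\alpha-p\le-2p/5\le1-p/3$, it follows that
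\[
A_{-k}(s)\le\alpha^{\nu-p}\alpha^{(3\nu/\alpha-p)(k-1)}\le5^{-2\delta}\delta^{k-1}.
\]
Next, we use $s\ge\frac12$, $\chi\le\frac32$ and $\alpha-1\ge6\kappa$ to get
\[
D_k(s)\le\kappa-\frac{\alpha^k-1}2\le k\Big(\kappa-\frac{\alpha-1}2\Big)\le-2k\kappa.
\]
Since $N_k\le\alpha^{2k}$, this yields $N_k^{1/2}A_k(s)\le\alpha^{k(1+p-2\nu)}\le\delta^k$. Summing over $k$, we find that the norm of $T$ on $L^2(\Omega)$ is at most
\[
\frac{5^{-2\delta}+\delta}{1-\delta}<1.
\]
Here we used $5^{-x}<1-x$ for $0<x\le2/5$, which follows from convexity and $5^{-2/5}<3/5$.

Finally, let $h_0$ be the indicator function of $(\frac32,\frac\alpha2)$, an interval disjoint from $\Omega$. By Steps 2 and 3, there is $h_1\in L^2(\Omega)$ with $h_1+Th_1=-Th_0$. The function $h=h_0+h_1$ is nonzero and satisfies $h+Th=0$ on $\Omega$.
\end{proof}

\begin{rmk}
Whether the third wavelet can be dropped under the hypothesis \eqref{eq:old} of \cite{ABW} depends on the lattice. That hypothesis reads $\nu\ge\kappa(p+1/4)$. For fixed $p$ and all large $\alpha$ it implies \eqref{eq:nu}, so two wavelets suffice. On the other hand, take $p=6$ and $\alpha=5$, so that \eqref{eq:old} reads $\beta\ln5\le\pi/6.25$. The pair $P_6,\Hil P_6$ does sign retrieval for $\beta\ln5\le\pi/9.01$ and fails for $\beta\ln5\ge\pi/8.4$.
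\end{rmk}

\subsection{Sign and phase retrieval with one wavelet}

\begin{thm}\label{thm:one}
Let $p>0$ and let $\Lambda\subseteq\C^+$ be separated, for instance any hyperbolic lattice.
\begin{itemize}
\item[(i)] For every $\phi\in\mathcal P_p$, there are $f,g\in L^2(\R,\R)$ with $f\ne\pm g$ and $|\W_\phi f|=|\W_\phi g|$ on $\Lambda$.
\item[(ii)] There are $f,g\in\mathcal H_+(\R)$, linearly independent over $\C$, with $|\W_{\psi_p}f|=|\W_{\psi_p}g|$ on $\Lambda$.
\end{itemize}
\end{thm}

\begin{proof}
After enlarging $\Lambda$ if it is finite, we can write $\Lambda=\{\lambda_n\}_{n\ge1}$ with distinct $\lambda_n$. The Cayley transform $\varphi(z)=(z-i)/(z+i)$ is a hyperbolic isometry, so the points $z_n:=\varphi(\lambda_n)$ form a separated sequence in $\D$. Let $g_1,g_2$ be given by Proposition~\ref{prop:phases} with $\varepsilon=p/2$ and numbers $\omega_n$ specified below, and put
\[
H_j(z):=(z+i)^{-2p-1}e^{g_j(\varphi(z))},\qquad j=1,2.
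\]
Since $1-|\varphi(z)|^2=4y/|z+i|^2$, the bound \eqref{eq:growth} gives $|H_j(z)|\le Cy^{-p/2}|z+i|^{-p-1}$. By \eqref{eq:member}, $H_1$ and $H_2$ are nonzero elements of $\B$.

For (i), let $\phi=\phi_c$. We use property (a) with
\[
\omega_n=\frac\pi2-\arg\big(c(\lambda_n+i)^{-2p-1}\big).
\]
For every $n$, one of $cH_1(\lambda_n)$ and $cH_2(\lambda_n)$ is then purely imaginary, and Proposition~\ref{prop:reduction} applies.

For (ii), we use property (b) with $\omega_n=(-1)^n\pi/2$. Then $H_1(\lambda_n)/H_2(\lambda_n)\in(-1)^ni\R_+$. It follows that $|H_1+H_2|=|H_1-H_2|$ on $\Lambda$, and also that $H_1/H_2$ is not constant. The signals $f,g\in\mathcal H_+(\R)$ that correspond to $H_1+H_2$ and $H_1-H_2$ under \eqref{eq:cauchy} are as required.
\end{proof}

\begin{cor}\label{cor:rate}
Let $p>0$. Consider all triples $(N,\alpha,\beta)$ for which some $N$ wavelets in $\mathcal P_p$ do sign retrieval on $\Lambda(\beta,\alpha)$. The least value of $N$ is $2$, and the infimum of the sampling rates $N/(\beta\ln\alpha)$ is $2p/\pi$.
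\end{cor}

\begin{proof}
Theorem~\ref{thm:one} gives $N\ge2$, and Theorem~\ref{thm:three} gives $1/(\beta\ln\alpha)\ge p/\pi$. Conversely, by Theorem~\ref{thm:two} we may take $N=2$ and equality in \eqref{eq:two}. Then $\beta\ln\alpha\to\pi/p$ as $\alpha\to\infty$.
\end{proof}

\begin{rmk}
For one wavelet, and for three or more pairwise independent ones, the results above decide the problem on every hyperbolic lattice. For two wavelets, the exact set of admissible pairs $(\alpha,\beta)$ remains undetermined. In particular, we do not know whether it depends on the choice of the two wavelets, or whether it contains a region of the form $\beta\ln\alpha\le c(p)$.
\end{rmk}

\end{document}
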